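\documentclass{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{algorithmicx, algpseudocode}
\usepackage[ruled]{algorithm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\setlist{itemsep=0em}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DS}{\mathbf{DS}}
\newcommand{\DSsol}{\mathbf{DS}_{\mathrm{sol}}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\op}{\mathrm{op}}

\title{Computing finite index congruences of finitely presented monoids\\ in output-polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

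\begin{document}
\maketitle

\begin{abstract}
In this paper, we study the cost of listing the congruences of index at most $n$ of a finitely presented monoid. The low-index congruence algorithm of Anagnostopoulou-Merkouri, Cirpons, Mitchell, and Tsalakou can take exponential time to produce a single congruence. We give an algorithm with polynomial delay for 2-sided congruences, and with incremental polynomial running time for left and right congruences. It finds every congruence whose transition monoid lies in a class containing the commutative monoids, the bands, the $\mathscr{J}$-trivial monoids, and the soluble groups. A second algorithm leads to a dichotomy. Unless $\mathsf{P}=\mathsf{NP}$, the 2-sided congruences with quotient in a pseudovariety $\V$ can be found in output-polynomial time for every fixed $n$ if and only if $\V\subseteq\DS$ and all groups in $\V$ are soluble. For right congruences of arbitrary $d$-generator monoids, we show that the running time $n^{(d-1+o(1))n}$ of the low-index algorithm is optimal under the Strong Exponential Time Hypothesis.
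\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about listing the right, left, or 2-sided congruences with at most $n$ classes of a monoid $P$ given by a finite presentation. We show that for a wide class of monoids this can be done in time polynomial in the size of the input and the output. For 2-sided congruences of bounded index we find exactly where this stops being possible. Throughout, $L$ is the length of the presentation, and $K$ is the number of congruences of $P$, of the kind being listed, with index at most $n$.

The only general method known to us is the low-index congruence algorithm of Anagnostopoulou-Merkouri, Cirpons, Mitchell, and Tsalakou~\cite{ACMT}, which extends the low-index subgroup algorithm of Sims~\cite[Section 5.6]{Sims}. It is a backtracking search which builds a word graph one edge at a time, and its running time is not bounded by a polynomial in $L$, $n$, and $K$. For instance,
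$\langle a_1,\ldots,a_d,x \mid xa_i=x,\ x^2=x^3=1\rangle$
defines the trivial monoid, but when $n=2$ the search tries all $2^d$ choices for its first $d$ edges. Our algorithms move instead from each congruence to the congruences immediately below it.

The results are stated in terms of two classes of finite monoids. The class $\DSsol$ consists of the monoids whose regular $\D$-classes are subsemigroups and whose subgroups are soluble. The subclass $\W$ is obtained by also requiring that the normalised sandwich matrix of each regular $\D$-class has its entries in the Fitting subgroup. We say that an algorithm \defn{finds the $\V$-congruences} if it lists, without repetition, congruences of index at most $n$, among which are all those with transition monoid in $\V$. If every finite quotient of $P$ is in $\V$, then such an algorithm has the same output as that of~\cite{ACMT}. We prove the following.
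\begin{enumerate}[(a)]
\item The 2-sided $\W$-congruences can be found with delay polynomial in $L$ and $n$ (Theorem~\ref{thm-two}). The right or left $\W$-congruences can be found in incremental polynomial time (Theorem~\ref{thm-one}).
\item The 2-sided $\DSsol$-congruences can be found in time quasi-polynomial in $L+n+K$, and polynomial in $L+K$ for every fixed $n$ (Theorem~\ref{thm-ds}).
\item For every pseudovariety not contained in $\DSsol$, the problem is $\mathsf{NP}$-hard for some fixed $n$ (Theorem~\ref{thm-hard}). Together with (b), this gives a dichotomy for all pseudovarieties of monoids (Corollary~\ref{cor-dichotomy}).
\item For right congruences and any fixed number $d\geq2$ of generators, the algorithm of~\cite{ACMT} takes time $n^{(d-1+o(1))n}L^{O(1)}$. Under the Strong Exponential Time Hypothesis, no algorithm takes time $n^{(d-1-\epsilon)n}(L+K)^{O(1)}$, even for groups (Theorem~\ref{thm-seth}).
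\end{enumerate}
Part (a) yields all the congruences of index at most $n$ of any finitely presented commutative monoid, band, or soluble group. The same goes for finite $\mathscr{J}$-trivial monoids, such as the Catalan and stylic monoids considered in~\cite{ACMT}. With no hypothesis on $P$, and assuming $\mathsf{P}\neq\mathsf{NP}$, output-polynomial time is possible precisely for $n\leq2$ in the 1-sided case and for $n\leq5$ in the 2-sided case (Corollary~\ref{cor-threshold}).

Several earlier ideas are used. Lifting a quotient by solving linear equations is the basis of the soluble quotient algorithms for groups of Plesken~\cite{Plesken} and Niemeyer~\cite{Niemeyer}; see also~\cite{DH}. Minimal congruences of finite semigroups were classified by Rhodes and Weil~\cite{RW}. We analyse them using traces, which are borrowed from tame congruence theory~\cite{HM}. Hardness for non-abelian simple groups goes back to Goldmann and Russell~\cite{GR} for equations, and to Kuperberg and Samperton~\cite{KS} for quotients. Kl\'ima, Tesson, and Th\'erien~\cite{KTT} proved a dichotomy for solving systems of equations over a finite monoid, in which only commutative unions of groups are tractable. The tractable class here is much larger, because the time is measured against the output.

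There are some limitations. Unlike the algorithm of~\cite{ACMT}, our algorithms store their output, and we have not implemented them. We do not know whether the bound in (b) can be made polynomial uniformly in $n$. For 1-sided congruences we show that $\DSsol$ is already hard (Proposition~\ref{prop-32}), but we do not classify the subpseudovarieties of $\DSsol$ that are not contained in $\W$.

Section~\ref{sec-prelims} contains definitions and quoted results. In Section~\ref{sec-minimal} we describe the minimal congruences of a word graph. The first algorithm is given in Section~\ref{sec-alg1}, and is applied in Section~\ref{sec-apps} to prove (a). The second algorithm, and the proof of (b), are in Section~\ref{sec-alg2}. Parts (c) and (d) are proved in Section~\ref{sec-lower}.

\section{Preliminaries}\label{sec-prelims}

Let $P$ be the monoid defined by $\langle A\mid R\rangle$, let $L=|A|+\sum_{(u,v)\in R}(|u|+|v|)$, and let $n\geq2$. Unless stated otherwise, ``polynomial'' means polynomial in $L$ and $n$. An algorithm has \defn{polynomial delay} if the time before its first output, between consecutive outputs, and after its last output is polynomial. It runs in \defn{incremental polynomial time} if, having made $j$ outputs, it makes another or stops in time polynomial in $L$, $n$, and $j$. It runs in \defn{output-polynomial time} if its total time is polynomial in $L$, $n$, and $K$.

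The \defn{transition monoid} of a congruence $\rho$, of any kind, is the quotient of $P$ by the largest 2-sided congruence contained in $\rho$. It is the monoid of transformations that $P$ induces on the classes of $\rho$.

\subsection{Word graphs and faces}

For us, a \defn{word graph} over $\Sigma$ is a finite set of nodes with a right action of $\Sigma^*$ and a root $0$. Its edges are the pairs $(x,a)$ with $x$ a node and $a\in\Sigma$. It is \defn{accessible} if every node is reachable from $0$. A \defn{system} is a triple $(\Sigma,\Rel,Q)$ with $\Rel,Q\subseteq\Sigma^*\times\Sigma^*$. A \defn{model} of the system is a word graph in which $xu=xv$ for all nodes $x$ and all $(u,v)\in\Rel$, and $0u=0v$ for all $(u,v)\in Q$. Accessible models are identified if there is a root-preserving isomorphism between them. This is tested by numbering the nodes in breadth-first order.

The accessible models of the \defn{right system} $(A,R,\varnothing)$ correspond to the right congruences of $P$; see~\cite[Section 3]{ACMT}. In the \defn{2-sided system}, $\Sigma$ is the union of $A$ and a copy $\{a':a\in A\}$. The set $\Rel$ consists of $R$, the primed reverses of the relations in $R$, and the pairs $(a'b,ba')$; and $Q=\{(a',a):a\in A\}$. A model has commuting left and right actions of $P$, and $s0=0s$ for all $s\in P$ by induction on length. Hence the accessible models are the finite quotients $M$ of $P$, with $M^{\op}\times M$ acting by left and right multiplication.

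A \defn{face} of a quotient $S$ of $\Sigma^*$ is a set $B\subseteq\Sigma$ such that whether a word belongs to $B^*$ depends only on its image in $S$. Thus $B$ is a face of $P$ if and only if $u\in B^*\Leftrightarrow v\in B^*$ for all $(u,v)\in R$. In this case $B^*$ and its complement define a 2-sided congruence $\rho_B$ of index at most $2$, and distinct faces give distinct congruences. We call $t$ a \defn{factor} of $s$ if $s\in StS$. A face consists of the letters that are factors of the product of its own letters. So a finite monoid $S$ has at most $|S|$ faces, and they are easily computed from its Cayley graph.

The following observation is standard; compare~\cite{Ganter}.

\begin{lemma}\label{lem-closure}
Suppose that a closure operator on the subsets of $A$, and a property inherited by subsets, can be evaluated in polynomial time. Then the closed sets with the property can be listed with polynomial delay. In particular, so can the faces of $P$.
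\end{lemma}
\begin{proof}
Decide for each letter in turn whether to include it. A partial choice can be completed if and only if the closure of the included letters has the property and contains no excluded letter. So the search need never enter a dead end. The least face containing a set is found by repeatedly adding the letters of one side of a relation when those of the other side are present.
\end{proof}

\subsection{Classes of monoids}

A \defn{pseudovariety} is a class of finite monoids closed under submonoids, quotients, and finite direct products. We write $G_e$ for the maximal subgroup at an idempotent $e$, and $\Fit(G)$ for the largest nilpotent normal subgroup of $G$. The pseudovariety $\DS$ consists of the finite monoids whose regular $\D$-classes are subsemigroups, and hence completely simple. We use the following standard facts; see~\cite[Section 8.1]{Almeida}. If $S\in\DS$ and $e\in S$ is idempotent, then the factors of $e$ form a submonoid, and $ese\in G_e$ for every factor $s$ of $e$. A pseudovariety not contained in $\DS$ contains the Brandt monoid $B_2^1$, consisting of $0$, $1$, and the four $2\times2$ matrix units $E_{ij}$.

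Let $\DSsol$ be the pseudovariety of monoids in $\DS$ with soluble subgroups. Let $\W$ be the class of $S\in\DSsol$ such that
\[
efe\in\Fit(G_e)\quad\text{for all $\D$-related idempotents }e,f\in S.
\]
This holds for every monoid in $\DS$ with nilpotent subgroups, and for every monoid in $\DSsol$ with orthodox regular $\D$-classes. Clearly $\W$ is closed under duals and finite products. It is closed under quotients because a regular $\D$-class of a quotient is the image of a regular $\D$-class, with idempotents mapped onto idempotents and maximal subgroups onto maximal subgroups.

Let $S\in\W$, and write the $\D$-class of $e$ as a Rees matrix semigroup over $G_e$, with matrix $(p_{\lambda i})$ normalised at $e=(1,1,1)$. The elements $efe$ are the $p_{\lambda i}^{-1}$. If $s$ and $t$ are factors of $e$, then $es=(1,g,\lambda)$ and $te=(i,h,1)$, where $g=ese$ and $h=ete$. Thus $este=gp_{\lambda i}h$, and so
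\begin{equation}\label{eq-fit}
este\equiv(ese)(ete)\pmod{\Fit(G_e)}.
\end{equation}

We also need two results from group theory and computer algebra.

\begin{prop}[see Theorem A.15.6 in~\cite{DoerkHawkes}]\label{prop-galois}
A finite soluble primitive permutation group has the form $\F_p^k\rtimes H$, acting on $\F_p^k$ by affine maps, where $H\leq GL_k(p)$ is irreducible. The group of translations is its unique minimal normal subgroup and its Fitting subgroup. Every complement of the group of translations is conjugate to $H$, and so fixes a point.
\end{prop}

\begin{prop}[R\'onyai~\cite{Ronyai}]\label{prop-ronyai}
The composition factors of a module given by a list of square matrices over $\F_p$ can be computed in deterministic time polynomial in $p$ and the size of the list.
\end{prop}

\section{Word graphs and minimal congruences}\label{sec-minimal}

In this section we describe how an accessible model $X$ lies over one of its maximal proper quotients. Let $S\in\DSsol$ be a quotient of $\langle\Sigma\mid\Rel\rangle$ through which the action on $X$ factors. A \defn{congruence on $X$} is an equivalence relation preserved by the action. Let $\theta$ be a \defn{minimal} congruence, that is, minimal among those other than equality. Put $Y=X/\theta$, and write $F_z\subseteq X$ for the \defn{fibre} over $z\in Y$.

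Any two distinct nodes $x,x'$ of a fibre generate $\theta$. Hence
\begin{equation}\label{eq-connected}
\text{every fibre is connected by the pairs }\{xs,x's\},\ s\in S,\text{ that it contains.}
\end{equation}

\subsection{Traces}

For $B\subseteq\Sigma$, a \defn{$B$-component} of $Y$ is a non-empty set $O$ with $zB^*=O$ for all $z\in O$.

\begin{lemma}\label{lem-trace}
There exist a face $B$ of $S$, a $B$-component $O$ of $Y$, a node $y\in O$, and an idempotent $e\in S$ fixing $y$, such that $B$ is the set of letters that are factors of $e$, and the following hold for $T=F_ye$ and $G=\{g\in G_e:yg=y\}$.
\begin{enumerate}[\rm(i)]
\item $|T|\geq2$, every word in $B^*$ is injective on $T$, and $|F_z|\geq2$ if and only if $z\in O$.
\item Every word not in $B^*$ is constant on every fibre.
\item If $x,x'\in F_z$ are distinct, then $xve\neq x've$ for some $v\in B^*$ with $zv=y$.
\item Either $|T|=2$, or $G$ acts primitively on $T$.
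\end{enumerate}
\end{lemma}
\begin{proof}
Among the sets $Fs$ with at least two elements, where $F$ is a fibre and $s\in S$, choose a smallest one $T$. Let $F_y$ be the fibre containing it. Applying~\eqref{eq-connected} to two nodes of $T$ shows that
\begin{equation}\label{eq-star}
\text{if $s$ is not constant on a fibre $F$, then $s$ is not constant on some }Tr\subseteq F.
\end{equation}
Write $T=Fs$ and take $r$ as in~\eqref{eq-star}. Then $F_yrs\subseteq T$, and $Trs=T$ by minimality. So the idempotent power $e_0$ of $rs$ maps $F_y$ onto $T$. Let $S_T=\{s\in S:Ts=T\}$, and choose an idempotent $e\in e_0S_Te_0$ in the minimal ideal of $S_T$. Then $F_ye=T$, and every element of $S_T$ is a factor of $e$.

Let $B$ be the set of letters that are factors of $e$. Since $S\in\DS$, a word represents a factor of $e$ if and only if it lies in $B^*$. So $B$ is a face. If $u\in B^*$, then $eue\in G_e$, and $ue(eue)^{-1}$ fixes $y$ and every node of $T$. Hence $u$ is injective on $T$, the set $O=yB^*$ is a $B$-component, and the fibres over $O$ are non-trivial.

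Suppose that $x,x'\in F_z$ and that $w$ is a word with $xw\neq x'w$. Since $e$ is not constant on $F_y$, applying~\eqref{eq-connected} to $xw$ and $x'w$ gives a word $v$ with $zwv=y$ and $xwve\neq x'wve$. By~\eqref{eq-star}, there is a word $r$ such that $Tr\subseteq F_z$ and $|Trwve|\geq2$. Then $Trwve=T$ by minimality, and so $rwve$ is a factor of $e$. Therefore $r,w,v\in B^*$ and $z=yr\in O$. This proves (ii). Taking $w$ to be empty gives (iii) and the rest of (i).

Finally, let $t,t'\in T$ be distinct. By~\eqref{eq-connected}, $T$ is connected by the pairs $\{tre,t're\}$ with $yr=y$. If such a pair has two elements, then $r\in B^*$ by (ii), and the pair is the image of $\{t,t'\}$ under $ere\in G$. So the only $G$-invariant equivalences on $T$ are equality and the universal relation, and (iv) follows.
\end{proof}

We fix $B$, $O$, $y$, $e$, and $G$ as in Lemma~\ref{lem-trace}, and call $T$ the \defn{trace}. By Proposition~\ref{prop-galois}, we may identify $T$ with $\F_p^k$ so that $G$ acts by affine maps with irreducible linear part, and every nilpotent normal subgroup of $G$ acts by translations. This is also true when $|T|=2$.

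\subsection{Covering congruences}

We say that $\theta$ is \defn{covering} if every word is either injective or constant on each fibre. In this case every $b\in B$ maps $F_z$ bijectively onto $F_{zb}$ for all $z\in O$, and $F_y=T$. Indeed, $F_z$ contains some $Tr$ with $r\in B^*$, so $b$ is not constant on $F_z$; and $O$ is strongly connected.

\begin{lemma}\label{lem-cover}
If $S\in\W$, then $\theta$ is covering.
\end{lemma}
\begin{proof}
Let $z\in O$. By~\eqref{eq-connected} and Lemma~\ref{lem-trace}(ii), $F_z$ is connected by the sets $Tr$ with $r\in B^*$ and $yr=z$. It suffices to show that two such sets that meet are equal. For then $F_z=Tr$, and every word in $B^*$ is injective on $F_z$.

Suppose that $tr=t'r'$, where $t,t'\in T$. For $v\in B^*$ with $zv=y$, put
\[
h_v=(erve)(er've)^{-1}\in G.
\]
Then $th_v=t'$. By~\eqref{eq-fit}, $h_v\equiv(ere)(er'e)^{-1}$ modulo $\Fit(G_e)$. So, for any two such words $v$ and $v'$, the element $h_vh_{v'}^{-1}$ lies in the nilpotent normal subgroup $G\cap\Fit(G_e)$ of $G$. It acts on $T$ as a translation fixing $t$, and hence trivially. Thus all the $h_v$ induce the same permutation $h$ of $T$. For $x\in T$ we now have $xrve=(xh)r've$ for every $v$. So $xr=(xh)r'$ by Lemma~\ref{lem-trace}(iii), and $Tr=Tr'$.
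\end{proof}

For the 2-sided system, $X$ is a monoid $M$, we take $S=M^{\op}\times M$, and $\theta$ is a minimal 2-sided congruence of $M$. The next lemma is a case of the classification in~\cite{RW}; we include the short proof.

\begin{lemma}\label{lem-group}
Let $\theta$ be a minimal 2-sided congruence of $M\in\DSsol$ which identifies two elements of a maximal subgroup $G_f$. Then $\theta$ is covering, and the $\theta$-class of $f$ is an abelian normal subgroup of $G_f$.
\end{lemma}
\begin{proof}
The class of $f$ contains a minimal normal subgroup $H$ of $G_f$, which is abelian. Let $J$ be the $\D$-class of $f$, and let $s\in Mf$ and $t\in fM$. The set $sHt$ lies in a $\theta$-class. If $s\notin J$ or $t\notin J$, then $sHt$ lies in the ideal of non-factors of $f$. The Rees congruence of this ideal does not contain $\theta$, and so meets it trivially. Hence $|sHt|=1$. If $s,t\in J$, then in Rees coordinates $sHt$ has the form $\{i\}\times gH\times\{\lambda\}$. Sets of this form are equal or disjoint, and multiplication on either side maps each of them bijectively onto another or onto a point. They are therefore the non-trivial classes of a congruence contained in $\theta$, which must equal $\theta$.
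\end{proof}

\section{Algorithm 1: affine extensions}\label{sec-alg1}

In this section we show how to recover $X$ from $Y$ when $\theta$ is covering. Let $Y$ be an accessible model, let $O$ be a $B$-component of $Y$, and let $y\in O$. A \defn{loop} is a word $u\in B^*$ with $yu=y$. For $z\in O$, choose shortest words $r_z,v_z\in B^*$ with $yr_z=z$ and $zv_z=y$, and define the set of loops
\[
\Pi=\{r_zv_z:z\in O\}\cup\{r_zbv_{zb}:z\in O,\ b\in B\}.
\]
If the edges in $O\times B$ are labelled by elements of a finite group, then the labels of the loops form a group generated by the labels of the loops in $\Pi$. This is the usual telescoping argument from Schreier's Lemma.

Let $V_z=\F_p^k$ for $z\in O$, and $V_z=0$ otherwise. Suppose that $\Lambda(z,b)\in GL_k(p)$ is given for $(z,b)\in O\times B$, and let $\Lambda(z,a):V_z\to V_{za}$ be zero for all other edges. Fix a spanning tree of $Y$ directed away from $0$. For a family $c$ of vectors $c(z,a)\in V_{za}$ which vanish on the tree, let $X_c$ be the word graph with nodes $(z,t)$, where $t\in V_z$, with root $(0,0)$, and with
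\[
(z,t)a=\big(za,\ t\Lambda(z,a)+c(z,a)\big).
\]
The same formula defines $\Lambda(z,u)$ and $c(z,u)$ for words $u$, and $c(z,u)$ is linear in $c$.

We call $\Lambda$ \defn{admissible} if $\Lambda(z,u)=\Lambda(z,v)$ for all $z\in Y$ and $(u,v)\in\Rel$, and the matrices $\Lambda(y,w)$, $w\in\Pi$, generate a soluble irreducible group. When $p^k\leq n$ this can be tested in polynomial time, since the group permutes at most $n$ vectors. If $\Lambda$ is admissible, then the families $c$ for which $X_c$ is a model form the solution space $\mathcal{C}$ of the homogeneous linear equations
\[
c(z,u)=c(z,v)\quad(z\in Y,\ (u,v)\in\Rel),\qquad c(0,u)=c(0,v)\quad((u,v)\in Q).
\]
If $p^k=2$, put $\mathcal{C}_0=\{0\}$. Otherwise let $\mathcal{C}_0$ consist of those $c\in\mathcal{C}$ for which some $t\in V_y$ satisfies $t\Lambda(y,w)+c(y,w)=t$ for all $w\in\Pi$. This is a subspace, being a projection of the solution space of a homogeneous system in $(t,c)$. By extending a basis of $\mathcal{C}_0$ to one of $\mathcal{C}$, we can list $\mathcal{C}\setminus\mathcal{C}_0$ with polynomial delay.

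The candidates for $\Lambda$ are read from a second word graph $D$; see Algorithm~\ref{alg-affine}.

\begin{algorithm}
\caption{- \texttt{AffineExtensions}}\label{alg-affine}
\textbf{Input:} An accessible model $Y$ with at most $n$ nodes, a set $B\subseteq\Sigma$, and a word graph $D$.\\
\textbf{Output:} A sequence of accessible models.
\begin{algorithmic}[1]
\For{$y\in Y$ such that $O=yB^*$ is a $B$-component, and primes $p\leq n$}
\State Let $\Omega=0\Pi^*\subseteq D$, so that each $w\in\Pi$ acts linearly on $\F_p\Omega$
\For{composition factors $(\psi(w))_{w\in\Pi}$ of $\F_p\Omega$, of dimension $k$, say}
\If{$|Y|+(p^k-1)|O|\leq n$ and every $\psi(w)$ is invertible}
\State $\Lambda(z,b)\gets\psi(r_zbv_{zb})\,\psi(r_{zb}v_{zb})^{-1}$ for $(z,b)\in O\times B$
\State If $\Lambda$ is admissible, output $X_c$ for every $c\in\mathcal{C}\setminus\mathcal{C}_0$
\EndIf
\EndFor
\EndFor
\end{algorithmic}
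\end{algorithm}

Suppose that $\theta$ is a covering minimal congruence on $X$, with the notation of Section~\ref{sec-minimal}. A loop $u$ acts on $F_y=T$ as $eue\in G$ does. We denote the linear part of this action by $\psi_\theta(u)$. We say that $D$ \defn{supports} $\theta$ if there is a non-zero vector $t_0$ such that, for all loops $u$ and $u'$,
\[
0u=0u'\text{ in }D\quad\text{implies}\quad t_0\psi_\theta(u)=t_0\psi_\theta(u').
\]

\begin{prop}\label{prop-affine}
The delay of $\textup{\texttt{AffineExtensions}}(Y,B,D)$ is polynomial in $L$, $n$, and $|D|$, and the following hold.
\begin{enumerate}[\rm(i)]
\item Every output is an accessible model with at most $n$ nodes, and $Y$ is its quotient by a minimal congruence.
\item No model is output more than $n^3|D|$ times.
\item If $|X|\leq n$, and $\theta$ is a covering minimal congruence on $X$ with quotient $Y$ and face $B$ which is supported by $D$, then $X$ is output.
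\end{enumerate}
\end{prop}
\begin{proof}
The bound on the delay follows from Proposition~\ref{prop-ronyai} and the discussion above.

\textbf{(i).} Let $c\in\mathcal{C}\setminus\mathcal{C}_0$, and let $G_c$ be the affine group induced on $V_y$ by the loops. Every node $(z,0)$ is reachable along the tree. If $p^k=2$, then $c\neq0$, and so some $(z,1)$ is reachable. Suppose that $p^k>2$. By irreducibility, $G_c$ contains all or none of the non-zero translations. In the second case it fixes a point by Proposition~\ref{prop-galois}, contrary to $c\notin\mathcal{C}_0$. So $G_c$ contains the translations and is primitive. In either case a whole fibre over $O$ is reachable. The letters in $B$ act bijectively between the fibres over $O$, and so $X_c$ is accessible. For the same reason, and by primitivity, any two distinct nodes of a fibre generate the kernel of $X_c\to Y$.

\textbf{(ii).} There are at most $n^2|D|$ choices of $y$, $p$, and $\psi$. Fix one, and let $\phi:X_c\to X_{c'}$ be an isomorphism. It preserves the fibres and fixes every $(z,0)$. Let $\phi_z$ be its restriction to $V_z$. If $p^k=2$, then $\phi$ is the identity. Otherwise $\phi_y$ conjugates $G_c$ to $G_{c'}$, and so it normalises the translation group, which is the unique minimal normal subgroup of both. Hence $\phi_y$ is linear, and it commutes with every $\Lambda(y,w)$, $w\in\Pi$. By irreducibility it is determined by the image of one non-zero vector, so there are fewer than $n$ possibilities for it. As $\phi$ commutes with $r_z$, each $\phi_z$ with $z\in O$ is affine with linear part $\Lambda(y,r_z)^{-1}\phi_y\Lambda(y,r_z)$, and it fixes $0$. So $c$ and $\phi_y$ determine $\phi$, and hence $c'$.

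\textbf{(iii).} The map $0u\mapsto t_0\psi_\theta(u)$, for $u\in\Pi^*$, extends to a non-zero homomorphism from $\F_p\Omega$ to the irreducible module $(\psi_\theta(w))_{w\in\Pi}$. So, for a suitable basis of $T$, this module occurs in line 3. Identify $F_z$ with $T$ by means of $r_z$, for each $z\in O$. An edge $(z,b)\in O\times B$ then acts as the loop $r_zbv_{zb}$ followed by the inverse of the loop $r_{zb}v_{zb}$. This is an affine map with the linear part given in line 5. All other edges act as constants, by Lemma~\ref{lem-trace}. Moving the origin of each fibre to the node reached along the tree, we obtain $X=X_c$ for some $c$. Since $X$ is a model, $\Lambda$ is admissible and $c\in\mathcal{C}$. Finally $c\notin\mathcal{C}_0$, because $X$ is accessible, and $G$ is transitive on $T$ when $|T|>2$.
\end{proof}

\section{Applications of Algorithm 1}\label{sec-apps}

In this section we supply the supporting word graphs. For a right congruence we use another right congruence, which has been found earlier. For a 2-sided congruence we use the quotient itself.

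\subsection{Right and left congruences}

\begin{thm}\label{thm-one}
The right $\W$-congruences of index at most $n$ of a finitely presented monoid can be found in incremental polynomial time, and in total time $K^4(L+n)^{O(1)}$. The same holds for left congruences.
\end{thm}
\begin{proof}
We use the right system. First output $\rho_B$ for every face $B$ of $P$, using Lemma~\ref{lem-closure}. These include the model with one node. Then run $\texttt{AffineExtensions}(Y,B,D)$ once for every face $B$ and all models $Y$ and $D$ that have been output. Output each new model when it appears, and stop when no triple remains.

While only $j$ models have been output, at most $j^3$ calls have been started. By Proposition~\ref{prop-affine}(ii), each call has produced at most $n^4j$ models. This gives the time bounds.

Let $S\in\W$ be a quotient of $P$. We show that every accessible model $X$ with $|X|\leq n$ whose action factors through $S$ is output. Let $\mu(X)$ be the largest size of a strongly connected component of $X$. We use induction on $(\mu(X),|X|)$, ordered lexicographically, and may assume that $|X|>1$. Choose a minimal congruence $\theta$ on $X$; it is covering by Lemma~\ref{lem-cover}. Every strongly connected component of $Y=X/\theta$ is the image of a terminal component of its preimage. So $\mu(Y)\leq\mu(X)$, and $Y$ is output by induction. By Proposition~\ref{prop-affine}(iii), it remains to find an output $D$ that supports $\theta$.

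If $|T|=2$, then $\psi_\theta$ is trivial, and the model with one node supports $\theta$. Suppose that $|T|>2$, and let $\Lambda(z,b)$ be the linear parts from the proof of Proposition~\ref{prop-affine}(iii). Take the nodes $(z,t)$ with $z\in O$ and $0\neq t\in\F_p^k$, together with a sink fixed by every letter. Let $(z,t)b=(zb,t\Lambda(z,b))$ for $b\in B$, and let the other letters lead to the sink. This action factors through $S$, because $B$ is a face of $S$. The part $D$ reachable from any one node $(y,t_0)$ supports $\theta$. Since $G$ is transitive on $T$, the $|O||T|$ nodes of $X$ over $O$ lie in a single strongly connected component. Hence
\[
|D|\leq|O|(|T|-1)+1\leq n\qquad\text{and}\qquad\mu(D)\leq|O|(|T|-1)<\mu(X),
\]
and $D$ is output by induction.

For left congruences, reverse the relations and recall that $\W$ is closed under duals.
\end{proof}

In particular, the subgroups of index at most $n$ of a finitely presented soluble group can be listed in incremental polynomial time.

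\subsection{2-sided congruences}\label{sec-two}

We now use the 2-sided system, and identify a finite quotient $N$ of $P$ with its model. We write $\rho_N$ for its congruence, and $N_C$ for the submonoid of $N$ generated by $C\subseteq A$. Given $N\in\DS$ with $|N|\leq n$, we generate further quotients by the following two steps.
\begin{enumerate}[(S1)]
\item For every face $B$ of $N^{\op}\times N$, run $\texttt{AffineExtensions}(N,B,D)$, where $D$ is the right Cayley graph of $N^{\op}\times N$.
\item For every $\D$-class $J$ of $N$, generate $P/(\rho_N\cap\rho_C)$ for each face $C$ of $P$ such that:
\begin{enumerate}[(a)]
\item $C$ contains every letter that is a factor of an element of $N_C\setminus J$;
\item $C$ omits some letter that is a factor of the elements of $J$, and $|J\cap N_C|\leq n-|N|$.
\end{enumerate}
\end{enumerate}

\begin{lemma}\label{lem-steps}
Steps \textup{(S1)} and \textup{(S2)} have polynomial delay, and generate each quotient $n^{O(1)}$ times. Every quotient generated has order at most $n$, and either equals $N$ or has $N$ as its quotient by a minimal congruence.
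\end{lemma}
\begin{proof}
For (S1) this is Proposition~\ref{prop-affine}. In (S2), the faces satisfying (a) are the closed sets of a closure operator computable in polynomial time, and (b) is inherited by subsets. So Lemma~\ref{lem-closure} applies. The set $C$ is a face of $M=P/(\rho_N\cap\rho_C)$, and so $M$ arises at most $|M|$ times for each $J$.

Call $s\in N$ \defn{mixed} if it is represented both by a word in $C^*$ and by a word not in $C^*$. Mixed elements have two preimages in $M$, and the others have one. By (a) and (b), the set of mixed elements is $I=J\cap N_C$, and so $|M|\leq n$. If $I=\varnothing$, then $M=N$. Otherwise $I$ is an ideal of $N_C$, since a multiple of a mixed element by an element of $N_C$ is mixed. Thus $J$ is regular, and its subsemigroup $I$ is completely simple. It follows that each non-trivial fibre of $M\to N$ is mapped onto every other by multiplying on both sides by words in $C^*$. So the kernel of $M\to N$ is minimal.
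\end{proof}

\begin{lemma}\label{lem-complete}
Let $M\in\DSsol$ be a quotient of $P$ with $|M|\leq n$, let $\theta$ be a minimal congruence of $M$, and let $N=M/\theta$. If some face of $M$ is not a face of $N$, or if $\theta$ is covering, then $M$ is generated from $N$ by \textup{(S1)} or \textup{(S2)}.
\end{lemma}
\begin{proof}
Suppose that $C$ is a face of $M$ but not of $N$. Then $\rho_M=\rho_N\cap\rho_C$ by minimality. The non-trivial fibres are the pairs over the mixed elements. By~\eqref{eq-connected}, the mixed elements are factors of one another, and so lie in one $\D$-class $J$. An element of $N_C$ is mixed if and only if some letter outside $C$ is a factor of it. Hence (a) and (b) hold, and (S2) generates $M$.

Suppose now that $\theta$ is covering and that $M$ and $N$ have the same faces. The faces of $S=M^{\op}\times M$ are the unions of a face of $M$ and a primed face of $M$. So the face $B$ of Lemma~\ref{lem-trace} is a face of $N^{\op}\times N$. By Lemma~\ref{lem-group}, applied in each coordinate, the kernel of $G\to N^{\op}\times N$ is abelian. It therefore acts on $T$ by translations, and $\psi_\theta(u)$ depends only on the image of $u$ in $N^{\op}\times N$. So the Cayley graph of this monoid supports $\theta$, and (S1) generates $M$.
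\end{proof}

\begin{thm}\label{thm-two}
The 2-sided $\W$-congruences of index at most $n$ of a finitely presented monoid can be found with polynomial delay.
\end{thm}
\begin{proof}
Start with the trivial quotient, and apply (S1) and (S2) once to every quotient found that belongs to $\DS$. Since $\W$ is closed under quotients, duals, and products, Lemmas~\ref{lem-cover} and~\ref{lem-complete} show by induction that every quotient in $\W$ of order at most $n$ is found.

A monoid of order at most $n$ has at most $n^2$ minimal congruences. So, by Lemma~\ref{lem-steps}, each quotient is generated $n^{O(1)}$ times in the entire computation. Hence there is a polynomial $q=q(L,n)$ such that, if at most $j$ quotients have been found, then the time spent is at most $jq$. Holding back the $j$th quotient until time $jq$ gives polynomial delay.
\end{proof}

\section{Algorithm 2: overlapping traces}\label{sec-alg2}

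Outside $\W$, a fibre can be a union of overlapping images of the trace, and the extension problem is no longer linear. In this section we solve it by exhaustive search. The point is that the search can only be long when $P$ has many congruences of index at most $n$.

We continue to use the 2-sided system. Let $N\in\DS$ be a quotient of $P$ with model $Y$, and let $\overline S=N^{\op}\times N$. Let $B$ be a face of $\overline S$, and let $U$ be the submonoid of $\overline S$ generated by $B$. Let $O$ be a $B$-component of $Y$ with $|Y|+|O|\leq n$. A \defn{$U$-set over $O$} is a non-empty finite set $E$ with a right action of $U$ and an equivariant map to $O$. A \defn{morphism} of such sets is an equivariant map commuting with the maps to $O$.

An \defn{entry} is an edge $(z,a)\notin O\times B$ whose target $za$ lies in $O$. If $0\in O$, then we add one more entry $*$, with target $0$. Suppose that $\iota$ assigns to each entry a point of $E$ over its target. We define a word graph $Y[E,\iota]$ by replacing $O$ with $E$. The letters in $B$ act on $E$ as given. If $(z,a)$ is an entry, then $a$ maps every node over $z$ to $\iota(z,a)$. All remaining edges lead to $Y\setminus O$, as they do in $Y$. The root is $\iota(*)$ if $0\in O$, and $0$ otherwise.

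Consider $(u,v)\in\Rel$ and $z\in Y$. The relation holds automatically at the nodes over $z$ if $zu\notin O$, or if $z\in O$ and $u\in B^*$. Otherwise, since $B$ is a face, both paths from $z$ contain an entry. The relation then holds if and only if
\begin{equation}\label{eq-entry}
\iota(\xi)u_1=\iota(\eta)v_1,
\end{equation}
where $\xi$ and $\eta$ are the last entries on the two paths, and $u_1,v_1\in B^*$ are the parts of $u$ and $v$ after them. The pairs in $Q$ give equations of the same form, with $*$ regarded as the first edge of every path from the root. These equations do not depend on $E$.

Let $E_0$ be the quotient of the free $U$-set on the entries by the equations~\eqref{eq-entry}. It is a $U$-set over $O$ which can be computed in polynomial time. The word graph $Y[E,\iota]$ is a model if and only if $\iota$ extends to a morphism $E_0\to E$. A \defn{source} of $E_0$ is a strongly connected component which is not reachable from any other. A morphism is determined by its value at one point of each source.

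\begin{lemma}\label{lem-sources}
Let $f=\min\{n,\,1+(\log_2K)^2\}$. Then $N$ has at most $f$ faces, and $E_0$ has at most $f^2(1+\log_2K)$ sources.
\end{lemma}
\begin{proof}
Let $\mathcal{X}$ be a chain or an antichain of faces of $N$ other than $A$. For $\mathcal{Y}\subseteq\mathcal{X}$, the congruence $\rho_{\mathcal{Y}}=\bigcap_{C\in\mathcal{Y}}\rho_C$ contains $\rho_N$, and so has index at most $n$. Suppose that $C\in\mathcal{X}$ and $\rho_{\mathcal{Y}}\subseteq\rho_C$. Let $C'\subseteq A$ be the intersection of the members of $\mathcal{Y}$ containing $C$. The products of the letters in $C$ and in $C'$ are $\rho_{\mathcal{Y}}$-related. Hence $C=C'$, which in a chain or antichain forces $C\in\mathcal{Y}$. So the $\rho_{\mathcal{Y}}$ are distinct, and $|\mathcal{X}|\leq\log_2K$. The size of a poset is at most its height times its width, and the first claim follows.

Let $\Delta$ be a source, and let its \defn{alphabet} $C\subseteq B$ be the set of labels of edges inside $\Delta$. Each $x\in\Delta$ is fixed by a word containing all the letters of $C$, and hence by the idempotent power $h\in U$ of this word. If $u\in C^*$, then $huh\in G_h$ and $xuh(huh)^{-1}=x$, so $xu\in\Delta$. Thus a word over $B$ keeps $x$ in $\Delta$ if and only if it lies in $C^*$. It follows that $C$ is a face of $\overline S$, and there are at most $f^2$ of these.

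Let $\Delta_1,\ldots,\Delta_m$ be the sources with alphabet $C$. It suffices to prove that $2^{m-1}\leq K$. For $I\subseteq\{1,\ldots,m\}$, let $E_I$ be the disjoint union of $O$ and a copy of the image of $\bigcup_{i\in I}\Delta_i$ in $O$. The letters of $C$ act within the copy, and those of $B\setminus C$ move from the copy to $O$. This is a $U$-set over $O$, because $C$ is a face. Mapping the $\Delta_i$ with $i\in I$ to the copy, and everything else to $O$, gives a morphism $\iota_I:E_0\to E_I$. The accessible part $X_I$ of $Y[E_I,\iota_I]$ is therefore a quotient of $P$ of order at most $|Y|+|O|\leq n$.

Each $\Delta_i$ contains the image of an entry $\xi_i$. There is a word $w_i$, independent of $I$, such that $0w_i=\iota_I(\xi_i)$ in $X_I$. If $C\neq B$, then $i\in I$ if and only if $0w_i$ lies in no $B$-component of $X_I$. If $C=B$, then $0w_i$ and $0w_j$ lie in the same $B$-component if and only if $I$ contains both or neither of $i$ and $j$. So $X_I$ determines $I$ up to complementation, as required.
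\end{proof}

It remains to list the possible shapes of the extension. Choose $y\in O$ and an idempotent $\overline e\in U$ fixing $y$ such that
\[
\overline G=\{\overline eu\overline e:u\in U,\ yu=y\}
\]
is a group. Let $T$ be a coset space of $\overline G$, or a set of size $2$ with the trivial action. Let $Z$ be the quotient of $T\times U$ in which $(t,u)$ and $(t',u')$ are identified when
\begin{equation}\label{eq-shape}
yu=yu'\quad\text{and}\quad t(\overline euv\overline e)=t'(\overline eu'v\overline e)\ \text{ for all }v\in U\text{ with }yuv=y.
\end{equation}
Right multiplication in the second coordinate makes $Z$ a $U$-set over $O$, which we call a \defn{shape}. Every subgroup of $\overline G$ is generated by at most $2\log_2n$ elements, and so the shapes can be listed in time $L^{O(1)}n^{O(\log n)}$.

\begin{algorithm}
\caption{- \texttt{OverlappingExtensions}}\label{alg-overlap}
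\textbf{Input:} A model $Y$, a face $B$, and a $B$-component $O$, as at the start of this section.\\
\textbf{Output:} A sequence of quotients of $P$ of order at most $n$.
\begin{algorithmic}[1]
\State Compute $E_0$, and choose a point in each of its sources
\For{shapes $Z$ with $|Y|-|O|+|Z|\leq n$, and maps from the chosen points to $Z$}
\State If the map extends to a morphism $\iota:E_0\to Z$, output the accessible part of $Y[Z,\iota]$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm-ds}
The 2-sided $\DSsol$-congruences of index at most $n$ of a finitely presented monoid can be found in time
\[
L^{O(1)}(nK)^{O(f^2\log n)},\qquad\text{where }f=\min\{n,\,1+(\log_2K)^2\}.
\]
This is quasi-polynomial in $L+n+K$, and polynomial in $L+K$ for every fixed $n$.
\end{thm}
\begin{proof}
Start with the trivial quotient. To every quotient $N\in\DS$ that is found, apply (S1), (S2), and Algorithm~\ref{alg-overlap} for all choices of $B$ and $O$. By Lemma~\ref{lem-sources}, at most $n^{f^2(1+\log_2K)}=(2K)^{f^2\log_2n}$ maps are tried for each shape. The time bound follows.

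Let $M\in\DSsol$ be a non-trivial quotient with $|M|\leq n$, and let $\theta$ be a minimal congruence of $M$. By induction, $N=M/\theta$ is found. By Lemma~\ref{lem-complete}, we may assume that $M$ and $N$ have the same faces and that $\theta$ is not covering. Take $B$, $O$, $y$, $e$, $T$, and $G$ from Lemma~\ref{lem-trace}. Then $B$ is a face of $\overline S$ and $|Y|+|O|\leq n$.

By Lemma~\ref{lem-group}, $M\to N$ is injective on subgroups. So $G$ maps isomorphically onto $\overline G$, where $\overline e$ is the image of $e$, and $T$ is one of the $\overline G$-sets considered above. By~\eqref{eq-connected} and Lemma~\ref{lem-trace}(ii), every node of $M$ over $O$ has the form $tu$ with $t\in T$ and $u\in B^*$. By Lemma~\ref{lem-trace}(iii), $tu=t'u'$ if and only if~\eqref{eq-shape} holds. So the part of $M$ over $O$ is a shape $Z$. By Lemma~\ref{lem-trace}(i) and (ii), $M=Y[Z,\iota]$ for some $\iota$. Since $M$ is a model, $\iota$ extends to a morphism, and Algorithm~\ref{alg-overlap} outputs $M$.
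\end{proof}

\section{Lower bounds}\label{sec-lower}

In this section we show how far the preceding results can be extended. Each reduction produces presentations with a bounded number of congruences of index at most $n$ in the negative case. A listing algorithm then decides the original problem. We run it for as long as it could take in the negative case, and inspect its output if it stops.

\subsection{The dichotomy}

We use the theorem of Dinur, Regev, and Smyth~\cite{DRS}: for every $m\geq2$, it is $\mathsf{NP}$-hard to distinguish $2$-colourable $3$-uniform hypergraphs from those that are not $m$-colourable. We also use the theorem of Maurer and Rhodes~\cite{MR}: if $G$ is a finite non-abelian simple group, then every function $G^k\to G$ is given by a word in $k$ variables with constants from $G$.

\begin{thm}\label{thm-hard}
Let $\V$ be a pseudovariety not contained in $\DSsol$. There is $M_0\in\V$ with $|M_0|>2$ such that, for every fixed $m\geq2$, it is $\mathsf{NP}$-hard to distinguish between the following cases:
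\begin{enumerate}[\rm(i)]
\item $M_0$ is a quotient of $P$;
\item $P$ has at most two right and at most two left congruences of index at most $m$, and these have index at most $2$.
\end{enumerate}
This is so even if every 1-sided congruence of $P$ of index at most $m$ has its transition monoid in $\V$. If $\V\not\subseteq\DS$, then we may take $M_0=B_2^1$.
\end{thm}
\begin{proof}
Let $M_0=B_2^1$ if $\V\not\subseteq\DS$. Otherwise let $M_0$ be a smallest insoluble group in $\V$, which is simple.

We first explain how to arrange the condition on transition monoids. Let $h=m^m$. The free monoid on $h$ generators in the variety generated by $M_0$ embeds in a finite power of $M_0$. Fix a finite presentation for it, and impose these relations on every $h$-tuple of generators of $P$. This adds polynomially many relations, and does not affect the homomorphisms to $M_0$. The transition monoid of a congruence of index at most $m$ is generated by at most $h$ of the generators. It is now a quotient of a submonoid of a power of $M_0$. We add these relations to both presentations below.

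Take a $3$-uniform hypergraph with at least one edge, and suppose first that $M_0=B_2^1$. The generators are $e$, $z$, and $x_u,y_u$ for each vertex $u$. The relations say that $z$ is a zero, and that
\[
e^2=e,\qquad ex_u=x_u,\qquad y_ue=y_u,\qquad x_uy_u=e,\qquad x_uy_vx_vy_w=z,
\]
the last for every ordering $(u,v,w)$ of an edge. A $2$-colouring $\chi$ gives a homomorphism onto $B_2^1$ with $e\mapsto E_{11}$, $z\mapsto0$, $x_u\mapsto E_{1\chi(u)}$, and $y_u\mapsto E_{\chi(u)1}$.

Conversely, suppose that a model of the right system has at most $m$ nodes, and that $\alpha e\neq\alpha z$ for some node $\alpha$. If $\alpha x_u=\alpha x_v=\alpha x_w$ for an edge $\{u,v,w\}$, then
\[
\alpha z=\alpha x_vy_vx_vy_w=\alpha x_vy_w=\alpha x_wy_w=\alpha e.
\]
So $u\mapsto\alpha x_u$ is an $m$-colouring. If there is no $m$-colouring, then $e$, and hence every generator, acts as $z$ does. This leaves two models, with one and two nodes. Left congruences are handled by symmetry.

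Suppose now that $M_0=G$ is a simple group, and fix $1\neq g\in G$. Choose a word $\phi(x)$ with constants that defines a retraction of $G$ onto $\{1,g\}$. The diagonal normally generates every finite power of $G$, so we may choose $\phi$ in the normal closure of the constants. Choose also a word $\eta(x,x',x'')$ which takes the value $1$ precisely when its arguments are not all equal. The generators are the elements of $G$ and a letter $x_u$ for each vertex. The relations are the multiplication table of $G$, with its identity set equal to $1$, and
\[
x_u^{|G|}=1,\qquad x_u=\phi(x_u),\qquad\eta(x_u,x_v,x_w)=1\ \text{ for each edge }\{u,v,w\}.
\]
Then $P$ is a group normally generated by the image of $G$, and a $2$-colouring gives a homomorphism onto $G$. If a congruence has index between $2$ and $m$, then its transition monoid has a simple quotient $H$, in which $G$ embeds. Being a composition factor of a subgroup of a power of $G$, the group $H$ is a section of $G$. So $G\to H$ is an isomorphism, and the images of the $x_u$ form a $2$-colouring.
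\end{proof}

\begin{cor}\label{cor-dichotomy}
Suppose that $\mathsf{P}\neq\mathsf{NP}$. The following are equivalent for a pseudovariety $\V$ of monoids:
\begin{enumerate}[\rm(i)]
\item $\V\subseteq\DSsol$;
\item for every fixed $n$, the 2-sided $\V$-congruences can be found in output-polynomial time;
\item for every fixed $n$ there is $m\geq n$ such that the right $\V$-congruences of index at most $n$ can be found in time polynomial in $L$ and the number of right congruences of index at most $m$.
\end{enumerate}
If $\V\cap\DSsol\subseteq\W$, for example if $\V$ consists of groups or of monoids with nilpotent subgroups, then these are also equivalent to each of the conclusions of Theorems~\ref{thm-one} and~\ref{thm-two} holding for $\V$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm-hard}, each of the algorithmic statements implies (i). Theorem~\ref{thm-ds} shows that (i) implies (ii). For (iii), take $m=n^n$, find the quotients of $P$ in $\DSsol$ of order at most $m$, and list their right congruences of index at most $n$. In the last statement, (i) gives $\V\subseteq\W$.
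\end{proof}

\begin{cor}\label{cor-threshold}
Suppose that $\mathsf{P}\neq\mathsf{NP}$, and fix $n$. All the right congruences of index at most $n$ of an arbitrary finitely presented monoid can be listed in output-polynomial time if and only if $n\leq2$. For 2-sided congruences, this is possible if and only if $n\leq5$.
\end{cor}
\begin{proof}
A monoid outside $\DS$ has a $\D$-class with at least four elements, an identity above it, and an element below it. So every monoid of order at most $5$ lies in $\DS$, and, having abelian subgroups, lies in $\W$. This includes the monoids of transformations of two points. On the other hand, $B_2^1$ has order $6$ and has a right congruence of index $3$. Now apply Theorems~\ref{thm-one}, \ref{thm-two}, and~\ref{thm-hard}.
\end{proof}

\subsection{Right congruences and the Fitting subgroup}

The next result shows that $\W$ cannot be replaced by $\DSsol$ in Theorem~\ref{thm-one}, and that we cannot take $m=n$ in Corollary~\ref{cor-dichotomy}(iii).

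\begin{prop}\label{prop-32}
Unless $\mathsf{P}=\mathsf{NP}$, the right congruences of index at most $32$ cannot be listed in output-polynomial time, even when their transition monoids all lie in $\DSsol$.
\end{prop}
\begin{proof}
Let $V_4$ be the normal subgroup of order $4$ in the symmetric group $S_4$. Given a graph, form a group $\Gamma$ by adjoining to $S_4$ a generator $t_v$ for each vertex and a generator $w=w_{uv}$ for each edge, subject to
\[
t_v^2=\big(t_v(1\,2)\big)^3=1,\qquad w^2=\big(w(1\,2\,3)\big)^3=1,\qquad[w,V_4]=1,\qquad[w,t_ut_v]=(1\,2)(3\,4).
\]
The image of $S_4$ normally generates $\Gamma$. A homomorphism $\Gamma\to S_4$ which is the identity on $S_4$ maps each $t_v$ to a transposition and each $w$ into $V_4$. It maps $t_ut_v$ outside $V_4$ for every edge, so the images of the $t_v$ in $S_4/V_4$ form a $3$-colouring. Conversely, a $3$-colouring by $(1\,2)$, $(1\,3)$, and $(2\,3)$ extends to such a homomorphism, since commutation with a $3$-cycle permutes $V_4$.

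Let $\tau_1,\ldots,\tau_6$ be the transpositions. Take the Rees matrix semigroup $\{0,\ldots,6\}\times\Gamma\times\{0,1\}^6$ with $p_{\lambda0}=1$ and $p_{\lambda i}=\tau_i^{\lambda_i}$ for $i>0$, and adjoin an identity to obtain $P$. Put $e=(0,1,0)$, $r_i=(i,1,0)$, and $s_\lambda=(0,1,\lambda)$. Then $P$ is presented by the relations of $\Gamma$, with identity element $e$, together with $r_0=s_0=e$, $r_ie=r_i$, $es_\lambda=s_\lambda$, and $s_\lambda r_i=p_{\lambda i}$.

Let $X$ be an accessible model with at most $32$ nodes. The group $\Gamma$ permutes $Xe$. For $\omega\in Xe$, the node $\omega s_\lambda$ determines the tuple $(\omega p_{\lambda i})_i$. Hence
\[
|X|\geq\sum_{\omega\in Xe}2^{m(\omega)},
\]
where $m(\omega)$ is the number of transpositions moving $\omega$. An orbit of $S_4$ with stabiliser $S_3$ contributes $4\cdot2^3=32$ to this sum, and one with stabiliser $A_4$ contributes $128$. Every other proper subgroup has index at least $3$ and contains at most two transpositions, so its orbit contributes at least $48$.

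There are therefore two cases. If $S_4$ acts trivially on $Xe$, then so does $\Gamma$, and $X$ is one of the boundedly many models of a fixed rectangular band with identity. Otherwise $Xe$ is the natural $S_4$-set, and the graph is $3$-colourable. In both cases the transition monoid lies in $\DSsol$. Finally, if the graph is $3$-colourable, then $\Gamma$ acts on $\{1,2,3,4\}$ and the second case occurs. Indeed, $P$ acts transitively on the $32$ tuples $(\omega p_{\lambda i})_i$, with $(i,g,\lambda)$ mapping $x$ to $(x_igp_{\lambda j})_j$.
\end{proof}

\subsection{The exponent of the low-index algorithm}

The search in~\cite{ACMT} visits partial word graphs in a standard numbering, and spends polynomial time at each. With $d$ generators there are at most $(j+1)^{dj}/(j-1)!$ of these with $j$ nodes. For fixed $d$, it therefore takes time $n^{(d-1+o(1))n}L^{O(1)}$. We finish by showing that the constant $d-1$ cannot be reduced. The \defn{Strong Exponential Time Hypothesis}~\cite{IP} states that there is no $\delta>0$ such that, for every $k$, satisfiability of $k$-CNF formulas in $\nu$ variables can be decided in time $O(2^{(1-\delta)\nu})$. The use of commutators for conjunctions in the proof follows Barrington~\cite{Barrington}.

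\begin{thm}\label{thm-seth}
Let $d\geq2$ and $0<\epsilon<1$. If the Strong Exponential Time Hypothesis holds, then no algorithm lists the right congruences of index at most $n$ of $d$-generator presentations in time $n^{(d-1-\epsilon)n}(L+K)^{O(1)}$. This remains true for presentations that define groups.
\end{thm}
\begin{proof}
Let $r=d-1$, and take a $k$-CNF formula in $\nu$ variables, with $\nu$ large. Put $\ell=\lfloor\log_2(m/\log_2m)\rfloor$, where $m$ is least such that $rm\ell\geq\nu$. After padding, divide the variables into blocks $(j,i)$ of size $\ell$, for $1\leq j\leq r$ and $1\leq i\leq m$. Each block takes one of $s=2^\ell$ values. Let $q\in\{m+s,m+s+1\}$ be odd, and let $n=q+3$. Then $\nu=(1+o(1))rn\log_2n$.

We build one presentation for each choice of non-decreasing maps $\chi_1,\ldots,\chi_r:\{1,\ldots,q\}\to\{1,\ldots,s\}$. There are $2^{O(n)}$ choices. The $d$ generators are $a,b,x_2,\ldots,x_r$, and we abbreviate $t=b^q$ and $x_1=b^{q+1}$. Impose on $a$ and $t$ a presentation of polynomial length for $S_n$, with $a=(1\,2\,\cdots\,n)$ and $t=(n-1\ \,n)$, including $a^n=t^2=1$; see~\cite[Section 6.2]{CM}. Every permutation is now available as a word of polynomial length. With $c=(q\ \,q+1\ \,q+2)$, impose
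\[
x_j^q=(x_jc)^{q+2}=1,
\]
and require $x_j$ to commute with the permutations of $\{q+1,q+2,q+3\}$. The generators have orders dividing $n$ or $2q$, so inverses can be written as short positive words, and the monoid is a group.

Suppose that $x$ permutes $\{1,\ldots,q\}$ and fixes the other points. For $i,v\leq q$, the commutator
\[
\big[x^{-1}(i\ \,q+1)x,\ (v\ \,q+2)\big]
\]
is a fixed $3$-cycle if $ix=v$, and is trivial otherwise. All $3$-cycles are conjugate, and the commutator of two $3$-cycles with one common point is a $3$-cycle. So, for any list of at most $k$ conditions $ix_j=v$, there is a word of length $2^{O(k)}n^{O(1)}$ which is non-trivial precisely when they all hold. We regard $\chi_j(ix_j)$ as the value of the block $(j,i)$. For each clause, and each choice of images $v$ for its blocks which falsifies it, set the corresponding word equal to $1$. The resulting presentation has length $n^{O(k)}$.

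Consider the action on the cosets of a subgroup of index at most $n$. For $n\geq7$, either $S_n$ acts naturally on $n$ points or $A_n$ acts trivially. In the first case each $x_j$ fixes $q+1$, $q+2$, and $q+3$, and the values $\chi_j(ix_j)$ satisfy the formula. In the quotient by the normal closure of $A_n$, we have $c=1$, and so $x_j=1$ since $q$ is odd. Then $b=t^{-1}$, and this quotient has order at most $2$. Thus, if the formula is unsatisfiable, there are at most two subgroups of index at most $n$, and none of index $n$.

Conversely, take a satisfying assignment. Choose $\chi_j$ so that it takes each value more often than the blocks $(j,1),\ldots,(j,m)$ do. For $i=1,\ldots,m$ in turn, define $ix_j$ to be a point, not yet used as an image, at which $\chi_j$ has the required value. At least two points are available, and at most one of them closes a cycle, so cycles can be avoided. Join the resulting paths into a $q$-cycle $x_j$, and put $b=x_1t$. Then $b^q=t$ and $b^{q+1}=x_1$, and each $x_jc$ is a $(q+2)$-cycle. All the relations hold, and so there is a subgroup of index $n$.

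An algorithm as in the statement, stopped after the time it is allowed when $K=2$, would therefore decide satisfiability in time
\[
2^{O(n)}\,n^{(r-\epsilon)n}\,n^{O(k)}=2^{(1-\epsilon/r+o(1))\nu}
\]
for every fixed $k$. This contradicts the hypothesis.
\end{proof}

\end{document}
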